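# Semiflows for the compressible Navier–Stokes system in the density and momentum alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known semiflow selections for the compressible Navier–Stokes system either carry the energy as an extra state variable or satisfy the semigroup law only for Lebesgue-almost every time. We improve this in two ways. First, with the exact energy inequality, the semigroup law in the density and momentum holds outside a set of times of zero $d$-dimensional Hausdorff measure. Here $d=1/(2\gamma-1)$ in two dimensions and $d=(\gamma+3)/(5\gamma-3)$ in three. Second, if the energy inequality is allowed one arbitrarily small error, uniform in the data and in time, there is a Borel semigroup of weak solutions with no exceptional times at all.

## 1. Introduction

### 1.1 Setting

We keep the hypotheses of Basarić [1]. Let $\Omega\subset\mathbb R^N$, $N=2,3$, be a bounded domain of class $C^{2+\nu}$. Consider

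$$\partial_t\varrho+\operatorname{div}(\varrho u)=0,\qquad \partial_t(\varrho u)+\operatorname{div}(\varrho u\otimes u)+\nabla p(\varrho)=\operatorname{div}\mathbb S(\nabla u),\qquad u|_{\partial\Omega}=0,$$

where $\mathbb S(\nabla u)=\mu(\nabla u+\nabla u^T-\frac2N\operatorname{div}u\,\mathbb I)+\lambda\operatorname{div}u\,\mathbb I$, with $\mu>0$ and $\lambda\ge0$. The pressure $p\in C[0,\infty)\cap C^1(0,\infty)$ need not be monotone. It satisfies

$$p(0)=0,\qquad p'(\varrho)\ge c_1\varrho^{\gamma-1}-b,\qquad p(\varrho)\le c_2\varrho^\gamma+b,\qquad c_1>0,\quad \gamma>N/2. \tag{1}$$

Put $P(\varrho)=\varrho\int_1^\varrho p(\xi)\xi^{-2}d\xi$. States $z=(\varrho,m)$ lie in $Y=L^1(\Omega)\times W^{-3,2}(\Omega;\mathbb R^N)$. Their energy is

$$\mathcal E(z)=K(z)+\Pi(z),\qquad K(z)=\int_\Omega\frac{|m|^2}{2\varrho},\qquad \Pi(z)=c_0+\int_\Omega P(\varrho).$$

We set $\mathcal E=\infty$ unless $\varrho\ge0$, $m\in L^1$, and $m=0$ on $\{\varrho=0\}$. The constant $c_0$ is chosen so that $\mathcal E>0$. The phase space is $X=\{\mathcal E<\infty\}$. The path space is the Polish space $\mathcal Q=C([0,\infty);Y)$. By the Lusin–Souslin theorem, the negative Sobolev topologies used in [1] give the same Borel sets.

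A **weak solution** is a path $\omega=(\varrho,m)\in\mathcal Q$ with the following properties.

- $\sup_t\mathcal E(\omega(t))<\infty$, and $m=\varrho u$ with $u\in L^2(0,\infty;W_0^{1,2})$.
- The momentum equation holds in distributions.
- After extension by zero,
$$\partial_tB(\varrho)+\operatorname{div}(B(\varrho)u)+(\varrho B'(\varrho)-B(\varrho))\operatorname{div}u=0\quad\text{in }\mathcal D'((0,\infty)\times\mathbb R^N).\tag{2}$$
Here $B\in C[0,\infty)\cap C^1(0,\infty)$ is any function with $B(0)=0$ for which $\xi B'(\xi)-B(\xi)$ is bounded and tends to $0$ at $0$.

The path determines $u$, since the difference of two velocities solves $\operatorname{div}\mathbb S(\nabla v)=0$ in $W^{1,2}_0$. For a set of times $A$, put

$$D_\omega(A)=\int_A\int_\Omega\mathbb S(\nabla u):\nabla u\ \ge\ \mu\int_A\|\nabla u\|_2^2 .$$

We write $D_\omega(s,t)$ when $A=(s,t)$.

A weak solution is **dissipative with data $(z,E_0)$** if $\omega(0)=z$ and

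$$-\int_0^\infty\mathcal E(\omega(t))\psi'(t)\,dt+\int_0^\infty\psi\,dD_\omega\le E_0\psi(0)\qquad\text{for all }0\le\psi\in C_c^1[0,\infty).\tag{3}$$

Equivalently, $\mathcal E(\omega(\cdot))$ agrees a.e. with a right-continuous function $E_\omega$ such that $E_\omega(t)+D_\omega(0,t)$ is nonincreasing and $E_\omega(0)\le E_0=:E_\omega(0-)$. This is the solution class of [9], which [1] follows. Continuity of the density in $L^1$ is automatic in that class [9, Ch. 4].

A dissipative solution $\omega$ is **admissible** if every dissipative solution $\tilde\omega$ with the same data and $E_{\tilde\omega}\le E_\omega$ has $E_{\tilde\omega}=E_\omega$.

### 1.2 Previous results

Basarić [1, Theorem 2.2] constructed a Borel selection $U(z,E_0)$ of admissible dissipative solutions that is a semiflow in the three variables $(\varrho,m,E)$. The method is Krylov's [15], as adapted by Cardona–Kapitanski [4] and Breit–Feireisl–Hofmanová [2]. For

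$$V_tz=U(z,\mathcal E(z))(t),$$

she obtained the law $V_{t+s}z=V_tV_sz$ outside a Lebesgue-null set of times depending on $z$ [1, Theorem 5.1].

Fanelli and Feireisl [8] extended this to inflow–outflow boundary conditions and to statistical solutions. Their semigroup law holds for all $t$ and almost all $s$. The stochastic Markov selection of [3] is also an almost-sure one.

In related settings, [11] and [7] construct individual generalized solutions with arbitrarily small energy defect, but not a semigroup on the natural phase space. Recent preprints [13, 17] extend the existence theory to smaller $\gamma$; we do not pursue that direction.

To my knowledge, Lebesgue measure zero is the best bound proved for the exceptional times, and no semigroup of weak solutions on $X$ valid for all times has been constructed.

### 1.3 New results

Set

$$\sigma=1-\frac N{2\gamma}\in(0,1),\qquad d=\frac{N-2\sigma}{N+2\sigma}=\begin{cases}\dfrac1{2\gamma-1},&N=2,\\[2mm] \dfrac{\gamma+3}{5\gamma-3},&N=3.\end{cases}$$

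Thus $d<1$ throughout the range $\gamma>N/2$. For example, $d=7/8$ for $N=3$, $\gamma=5/3$, and $d=1/3$ for $N=\gamma=2$.

Call a set of times **$d$-thin** if it is a countable union of sets, each of which can be covered by $o(h^{-d})$ intervals of length $h$ as $h\to0$. A $d$-thin set has zero $d$-dimensional Hausdorff measure and packing dimension at most $d$.

**Theorem A (exact energy inequality).** There is a Borel map $U:\{(z,E_0):\mathcal E(z)\le E_0<\infty\}\to\mathcal Q$ such that $U(z,E_0)$ is an admissible dissipative solution with data $(z,E_0)$, and the following hold with $V_tz=U(z,\mathcal E(z))(t)$.

1. If $\omega=U(z,E_0)$, $s\ge0$ and $E_\omega(s)\le E'\le E_\omega(s-)$, then $\omega(s+\cdot)=U(\omega(s),E')$.
2. For every $z\in X$ there is a $d$-thin set $\Sigma_z\subset(0,\infty)$ such that
$$V_{t+s}z=V_tV_sz\qquad\text{for all }t\ge0,\ s\notin\Sigma_z .$$
3. Let $M_t$ denote push-forward of measures by $V_t$. For every Borel probability measure $\mathfrak m$ on $X$, we have $M_{t+s}\mathfrak m=M_tM_s\mathfrak m$ for all $t\ge0$ and all $s$ outside a $d$-thin set depending on $\mathfrak m$.

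Part 1 recovers the main theorem of [1]. Parts 2 and 3 are new. They sharpen the almost-everywhere laws of [1] and, in the unforced no-slip case, of [8].

**Theorem B (exact semigroup law).** For every $\varepsilon>0$ there is a Borel map $S:[0,\infty)\times X\to X$ whose orbits $\omega(t)=S_tz$ are weak solutions, such that

$$S_0z=z,\qquad S_{t+s}z=S_tS_sz\qquad\text{for all }z\in X\text{ and all }s,t\ge0.$$

There is also a Borel function $H$ on $X$ with $\mathcal E-\varepsilon\le H\le\mathcal E$ such that, along every orbit and for all $0\le s\le t$,

$$H(\omega(t))+D_\omega(s,t)\le H(\omega(s)),\qquad\text{hence}\qquad \mathcal E(\omega(t))+D_\omega(s,t)\le\mathcal E(\omega(s))+\varepsilon.\tag{4}$$

If $\varepsilon_n\to0$, a subsequence of the corresponding orbits of $z$ converges in $\mathcal Q$ to a dissipative solution with data $(z,\mathcal E(z))$.

Theorem A rests on the following new estimate, which assumes no energy inequality.

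**Theorem C.** Let $\alpha=\frac{N+2\sigma}{4(N+\sigma)}$ and $R>0$. There is a constant $C_R$ such that every weak solution with $\sup_t\mathcal E(\omega(t))\le R$ satisfies

$$\frac1{|I|}\int_I\mathcal E(\omega(t))\,dt\le\mathcal E(\omega(s))+C_R\big(|I|^{-d}D_\omega(I)\big)^\alpha\tag{5}$$

for every compact interval $I\subset[0,\infty)$ with $0<|I|\le1$ and **every** $s\in I$.

I do not claim that $d$ is optimal, and I do not prove Theorem B with $\varepsilon=0$. Section 6 shows that the case $\varepsilon=0$ does not follow from the structural properties used in [1].

## 2. Preliminaries

Let $\mathcal W_R$ be the set of weak solutions with $\sup_t\mathcal E(\omega(t))\le R$ and $D_\omega(0,\infty)\le R$. We use two results of the Lions–Feireisl theory; see [16], [9, Chs. 6–7], [10], and [1, Propositions 3.1–3.2].

**Existence.** For each $z\in X$ there is a dissipative solution with data $(z,\mathcal E(z))$.

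**Compactness.** Suppose $\omega_n\in\mathcal W_R$ and $\omega_n(0)$ converges in $Y$. Then along a subsequence:

- $\omega_n\to\omega\in\mathcal W_R$ in $\mathcal Q$;
- $u_n\rightharpoonup u$ in $L^2(0,\infty;W_0^{1,2})$;
- $\mathcal E(\omega_n(\cdot))\rightharpoonup\mathcal E(\omega(\cdot))$ in $L^1(0,T)$ for every $T$.

Compactness is usually stated for dissipative solutions. Its proof uses only the bounds defining $\mathcal W_R$. Theorem B needs this form, so we verify it in the Appendix. In particular, $\mathcal W_R$ is closed and $\omega\mapsto D_\omega(s,t)$ is lower semicontinuous on it.

The energy is lower semicontinuous on $Y$. For $\Pi$ this is Fatou's lemma. For $K$ it follows from

$$K(\varrho,m)=\sup_{w\in C_c^\infty(\Omega;\mathbb R^N)}\Big(\langle m,w\rangle-\frac12\int\varrho|w|^2\Big).\tag{6}$$

Hence a dissipative solution satisfies $\mathcal E(\omega(t))\le E_\omega(t)$ for every $t$, and it belongs to $\mathcal W_{E_0}$.

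The functions $B$ in (2) grow at most linearly. By continuity in $Y$, the weak formulations therefore hold between any two times, with their endpoint terms. It follows that time shifts of weak solutions are weak solutions. If $\tilde\omega(0)=\omega(s)$, so is the concatenation $\omega\oplus_s\tilde\omega$, which equals $\omega$ on $[0,s]$ and $\tilde\omega(\cdot-s)$ afterwards.

## 3. Proof of Theorem C

Put $q=2\gamma/(\gamma-1)$ and $a=\sigma+N/2$. Then

$$\frac1q=\frac12-\frac{1-\sigma}N,\qquad \frac aN=\frac1q+\frac1N=\frac12+\frac\sigma N<1,\qquad a(1-d)=2\sigma .\tag{7}$$

Constants in this section depend only on $R,\Omega,p,\mu,\lambda$. By (1) and Hölder's inequality, at every time

$$\|\varrho\|_\gamma+\|p(\varrho)\|_1+K+\|m\|_{q'}\le C.\tag{8}$$

For $0<r\le1$, let $\phi_r$ be a standard mollifier supported in the ball of radius $r$. Let $\zeta_r\in C_c^\infty(\Omega)$ satisfy $0\le\zeta_r\le1$ and $|\nabla\zeta_r|\le C/r$, vanish within distance $2r$ of $\partial\Omega$, and equal $1$ at distance at least $4r$.

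### 3.1 Two lemmas

**Lemma 1.** For $v\in W_0^{1,2}(\Omega)$, the function $w=\phi_r*(\zeta_rv)\in C_c^\infty(\Omega)$ satisfies

$$\|\nabla w\|_2\le C\|\nabla v\|_2,\qquad\|\nabla w\|_\infty\le Cr^{-N/2}\|\nabla v\|_2,\qquad\|v-w\|_q\le Cr^\sigma\|\nabla v\|_2 .$$

*Proof.* Hardy's inequality gives $\|\nabla(\zeta_rv)\|_2\le C\|\nabla v\|_2$ and $\|(1-\zeta_r)v\|_2\le Cr\|\nabla v\|_2$. The first two bounds follow, as does $\|v-w\|_2\le Cr\|\nabla v\|_2$. For the third, apply the Gagliardo–Nirenberg inequality $\|f\|_q\le C\|f\|_2^\sigma\|\nabla f\|_2^{1-\sigma}$ to $v-w$. ∎

We next recall Bogovskiĭ's operator [5]. Cover $\overline\Omega$ by finitely many open sets $O_j$ such that each $O_j\cap\Omega$ is star-shaped with respect to a ball. Let $\psi_j$ be smooth, supported in that ball, with integral $1$. Let $\chi_j\in C_c^\infty(O_j)$ have sum $1$ on $\Omega$. Define

$$\mathcal Bf(x)=\int_\Omega\mathcal K(y,x-y)f(y)\,dy,\qquad \mathcal K(y,\xi)=\sum_j\chi_j(y)\frac{\xi}{|\xi|^N}\int_{|\xi|}^\infty\psi_j\Big(y+t\frac\xi{|\xi|}\Big)t^{N-1}dt .$$

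For $f\in C_c^\infty(\Omega)$, the field $\mathcal Bf$ is smooth and is supported in a compact subset of $\Omega$ determined by $\operatorname{supp}f$. Moreover,

$$\operatorname{div}\mathcal Bf=f-\sum_j\psi_j\int\chi_jf,\qquad\|\nabla\mathcal Bf\|_2\le C\|f\|_2 .\tag{9}$$

Directly from the formula, for $y\in\Omega$,

$$|\mathcal K|+|\nabla_y\mathcal K|\le C|\xi|^{1-N},\qquad|\nabla_\xi\mathcal K|\le C|\xi|^{-N}.$$

The Hardy–Littlewood–Sobolev (HLS) inequality and (7) then give

$$\|\mathcal Bf\|_q\le C\|f\|_{N/a}.\tag{10}$$

**Lemma 2.** Let $v\in W^{1,2}_0(\Omega;\mathbb R^N)$ and $f\in C_c^\infty(\Omega)$. The commutator $\mathcal C(v,f)=(v\cdot\nabla)\mathcal Bf-\mathcal B\operatorname{div}(fv)$ satisfies

$$\|\mathcal C(v,f)\|_q\le C\|\nabla v\|_2\|f\|_{N/\sigma}.$$

*Proof.* By density we may assume $v\in C_c^\infty$. Differentiating $\mathcal Bf(x)=\int\mathcal K(x-\xi,\xi)f(x-\xi)\,d\xi$ gives

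$$\mathcal C(v,f)(x)=\int(v(x)\cdot\nabla_y)\mathcal K\,f(y)\,dy+\int\mathcal K\,\operatorname{div}_y\big[(v(x)-v(y))f(y)\big]dy .$$

Here $\mathcal K$ and its partial derivatives are evaluated at $(y,x-y)$. Integrate the second term by parts. No boundary term arises at $y=x$, because $v(x)-v(y)=O(|x-y|)$. We obtain

$$\mathcal C(v,f)(x)=\int\Big[(v(y)\cdot\nabla_y)\mathcal K+\big((v(x)-v(y))\cdot\nabla_\xi\big)\mathcal K\Big]f(y)\,dy .$$

Write $\mathcal I_\kappa F=|\cdot|^{\kappa-N}*F$, and set $\kappa=\sigma/2$ and $g=\mathcal I_{1-\kappa}|\nabla v|$. For a ball $B$ containing $x$, with $v_B$ the mean of $v$ over $B$,

$$|v(x)-v_B|\le C\int_B|x-x'|^{1-N}|\nabla v(x')|\,dx'.$$

Taking a ball of radius $|x-y|$ that contains both $x$ and $y$ gives

$$|v(x)-v(y)|\le C|x-y|^\kappa(g(x)+g(y)).$$

Also $|v|\le C\mathcal I_1|\nabla v|\le Cg$ on the bounded set $\Omega$. Therefore

$$|\mathcal C(v,f)|\le C\big(g\,\mathcal I_\kappa|f|+\mathcal I_\kappa(g|f|)\big)\quad\text{on }\Omega.$$

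Let $1/q_1=1/2-(1-\kappa)/N>0$. By HLS,

$$\|g\|_{q_1}\le C\|\nabla v\|_2,\qquad \|\mathcal I_\kappa|f|\|_{N/(\sigma-\kappa)}\le C\|f\|_{N/\sigma}.$$

Since $1/q_1+(\sigma-\kappa)/N=1/q$, Hölder's inequality bounds the first term. For the second, put $1/q_2=1/q_1+\sigma/N=1/q+\kappa/N<1$. Then $\|gf\|_{q_2}\le\|g\|_{q_1}\|f\|_{N/\sigma}$, and $\mathcal I_\kappa$ maps $L^{q_2}$ to $L^q$. ∎

### 3.2 The estimate

Fix $I$ and $s\in I$, and set

$$h=|I|,\qquad r=h^{1/a},\qquad G=\Big(\frac1h\int_I\|\nabla u\|_2^2\Big)^{1/2},\qquad\delta=r^\sigma G .$$

By (7), $\delta^2=h^{-d}\int_I\|\nabla u\|_2^2$. It therefore suffices to prove (5) with error $C\delta^{2\alpha}$. This is trivial if $\delta>1$. If $\delta=0$, the solution is constant on $I$. So assume $0<\delta\le1$. We write $K(t)$ and $\Pi(t)$ for the values at $\omega(t)$.

**Step 1: kinetic energy.** Fix $t\in I$ with $u(t)\in W_0^{1,2}$ and $m(t)=\varrho(t)u(t)$. Almost every $t$ qualifies. Let $w$ be the time-independent field obtained from $u(t)$ in Lemma 1, and put $\delta_t=r^\sigma\|\nabla u(t)\|_2$. Then

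$$h\|\nabla w\|_\infty\le C\delta_t,\qquad\int\varrho(t)|u(t)-w|^2\le\|\varrho(t)\|_\gamma\|u(t)-w\|_q^2\le C\delta_t^2 .$$

For $\tau\in I$ define

$$Z(\tau)^2=\int\varrho(\tau)|w|^2,\qquad L(\tau)=\int m(\tau)\cdot w-\tfrac12Z(\tau)^2 .$$

By (6), $L(s)\le K(s)$. At time $t$,

$$K(t)-L(t)=\tfrac12\int\varrho(t)|u(t)-w|^2\le C\delta_t^2,\qquad Z(t)\le C(1+\delta_t).$$

The continuity equation and (8) give $|(Z^2)'|\le C\|\nabla w\|_\infty Z$. Hence $\sup_IZ^2\le Z(t)^2+C\delta_t\sup_IZ$. It follows that $\sup_IZ\le C(1+\delta_t)$, and so

$$|Z(t)^2-Z(s)^2|\le C\delta_t(1+\delta_t).$$

The momentum equation and (8) give

$$\Big|\int(m(t)-m(s))\cdot w\Big|\le Ch\|\nabla w\|_\infty+ChG\|\nabla w\|_2\le C\delta_t+Cr^{a-2\sigma}\delta\,\delta_t\le C\delta_t,$$

because $a>2\sigma$. Combining these bounds yields $K(t)\le K(s)+C(\delta_t+\delta_t^2)$. The mean of $\delta_t^2$ over $I$ is $\delta^2$, so

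$$\frac1h\int_IK\le K(s)+C\delta .\tag{11}$$

**Step 2: potential energy below a density threshold.** By (1), there is $\Lambda_0\ge1$ such that $p$ is increasing and $p(\xi)\ge c\xi^\gamma>0$ on $[\Lambda_0,\infty)$. Put $\theta_0=\Lambda_0^{-\gamma/N}$. For $0<\theta\le\theta_0$, to be chosen later, set

$$\ell=\theta r\le1,\qquad\Lambda=\ell^{-N/\gamma}\ge\Lambda_0 .$$

Fix a smooth $\beta:[0,\infty)\to[0,1]$ that vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. Define

$$p_\Lambda(\xi)=p(\min\{\xi,2\Lambda\}),\qquad P_\Lambda(\varrho)=\varrho\int_1^\varrho p_\Lambda(\xi)\xi^{-2}d\xi,\qquad f=\beta(\varrho/\Lambda).$$

Then

$$0\le P(\varrho)-P_\Lambda(\varrho)\le C\varrho^\gamma\mathbf 1_{\{\varrho\ge2\Lambda\}}\le Cp(\varrho)f.\tag{12}$$

By (8), $\|p_\Lambda(\varrho)\|_2^2\le\|p_\Lambda(\varrho)\|_\infty\|p_\Lambda(\varrho)\|_1\le C\Lambda^\gamma=C\ell^{-N}$. Equation (2) with $B=P_\Lambda$ therefore gives, for all $t\in I$,

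$$\Big|\int P_\Lambda(\varrho(t))-\int P_\Lambda(\varrho(s))\Big|\le C\ell^{-N/2}hG=C\theta^{-N/2}\delta .\tag{13}$$

**Step 3: potential energy above the threshold.** We test the momentum equation with $\mathcal Bf$, as in the pressure estimates of [12]. Following Lions [16], we keep the two transport terms together as a commutator; see also [17].

By (2),

$$\partial_tf+\operatorname{div}(fu)=F,\qquad|F|\le C\mathbf 1_{\{\varrho>\Lambda\}}|\nabla u| .$$

At every time $|\{\varrho>\Lambda\}|\le C\ell^N$. Together with (7), this gives

$$\|f\|_{N/\kappa}\le C\ell^\kappa\quad(0<\kappa\le N),\qquad\|F\|_{N/a}\le C\ell^\sigma\|\nabla u\|_2 .\tag{14}$$

To justify the test, put $f_n=\zeta_{1/n}(\phi_{1/n}*f)$. It obeys the first bound in (14) and solves $\partial_tf_n+\operatorname{div}(f_nu)=F_n$, where

$$F_n=\zeta_{1/n}(\phi_{1/n}*F+R_n)+(\phi_{1/n}*f)\,u\cdot\nabla\zeta_{1/n},$$

$$R_n=\operatorname{div}((\phi_{1/n}*f)u)-\phi_{1/n}*\operatorname{div}(fu).$$

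Since $f\in L^\infty(I;L^{N/\sigma})$ and $u\in L^1(I;W^{1,2})$, the DiPerna–Lions commutator lemma [6, Lemma II.1] gives $R_n\to0$ in $L^1(I;L^{N/a})$. Hardy's inequality and dominated convergence give $u\cdot\nabla\zeta_{1/n}\to0$ in $L^2(I\times\Omega)$. Thus $F_n\to F$ in $L^1(I;L^{N/a})$.

The field $\varphi_n=\mathcal Bf_n$ belongs to $W^{1,2}(I;C^1)$ and has a fixed compact support in $\Omega$. It is therefore an admissible test function. Moreover,

$$\partial_t\varphi_n+(u\cdot\nabla)\varphi_n=\mathcal BF_n+\mathcal C(u,f_n).$$

The momentum equation now reads

$$\int_I\!\int p(\varrho)\operatorname{div}\varphi_n=\Big[\int m\cdot\varphi_n\Big]_{\min I}^{\max I}+\int_I\!\int\mathbb S(\nabla u):\nabla\varphi_n-\int_I\!\int m\cdot\big(\mathcal BF_n+\mathcal C(u,f_n)\big).$$

We estimate the right side using (8) and (14).

- By (10), the first term is at most $C\ell^a$.
- By (9), the second is at most $ChG\ell^{N/2}$.
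- By (10) and Lemma 2, the third is at most $ChG\ell^\sigma+o(1)$ as $n\to\infty$.

By (9), the left side differs from $\int_I\int p(\varrho)f_n$ by at most $Ch\ell^N$. Also $f_n\to f$ boundedly a.e. Letting $n\to\infty$, we get

$$\frac1h\int_I\!\int p(\varrho)f\le C\Big(\ell^N+\frac{\ell^a}h+G\ell^{N/2}+G\ell^\sigma\Big)\le C(\theta^a+\delta).\tag{15}$$

The last step uses $a<N$, $\sigma<N/2$ and $\ell\le r\le1$.

**Step 4: conclusion.** Combining (11), (12), (13) and (15),

$$\frac1h\int_I\mathcal E(\omega(t))\,dt\le\mathcal E(\omega(s))+C\big(\theta^a+\theta^{-N/2}\delta\big).$$

Choose $\theta=\theta_0\delta^{1/(a+N/2)}$. Both error terms are then at most $C\delta^{a/(a+N/2)}=C\delta^{2\alpha}$. ∎

## 4. Proof of Theorem A

### 4.1 Selection

We use Krylov's procedure in a form that allows lower semicontinuous costs.

**Lemma 3.** Let $\mathcal Z$ and $\mathcal P$ be Polish spaces. Let $\Gamma\subset\mathcal Z\times\mathcal P$ be Borel with compact sections $\Gamma_z$, and let $J_1,J_2,\ldots:\mathcal P\to[0,\infty]$ be lower semicontinuous. Then there is a Borel map on $\{z:\Gamma_z\ne\emptyset\}$ that selects a lexicographic minimizer of $\mathbf J=(J_1,J_2,\dots)$ in $\Gamma_z$.

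*Proof.* A Borel set with compact sections has a Borel projection and admits a Borel selection [14, Theorem 18.18]. Apply this to $\Gamma\cap\{J_1\le c\}$ for each $c$. It shows that $z\mapsto\min_{\Gamma_z}J_1$ is Borel. Hence the minimizers of $J_1$ form a Borel set $\Gamma^1\subset\Gamma$ with compact sections and the same projection.

Repeat with $J_2$ on $\Gamma^1$, and so on. The intersection $\bigcap_j\Gamma^j$ is Borel and has compact sections. By compactness it has the same projection as $\Gamma$. Any Borel selection of it will do. ∎

Fix a countable family $\mathcal F$ of continuous functions $Y\to[0,1]$ that separates points and contains the constant $1$. Let $(n_j,g_j)_{j\ge2}$ enumerate $\{1,2,\dots\}\times\mathcal F$. By the Weierstrass theorem in the variable $e^{-t}$, every $F\in L^\infty(0,\infty)$ satisfies

$$\int_0^\infty e^{-nt}F(t)\,dt=0\ \text{ for all }n\ge1\quad\Longrightarrow\quad F=0\text{ a.e.}\tag{16}$$

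Let $\Gamma_{(z,E_0)}$ be the set of dissipative solutions with data $(z,E_0)$. It is nonempty exactly when $\mathcal E(z)\le E_0$. Inequality (3) passes to the limit under the convergences in the compactness theorem. So $\Gamma$ is closed and has compact sections. Put $n_1=1$, $g_1=\mathcal E$, and

$$J_j(\omega)=\int_0^\infty e^{-n_jt}g_j(\omega(t))\,dt\qquad(j\ge1).$$

These functionals are lower semicontinuous by Fatou's lemma, and finite on weak solutions. Let $U$ be the selection given by Lemma 3. The minimizer is unique by (16). It is admissible because it minimizes $J_1$.

Let $\omega$, $s$ and $E'$ be as in part 1, and put $\tilde\omega=U(\omega(s),E')$. Since $E'\ge E_\omega(s)$, we have $\omega(s+\cdot)\in\Gamma_{(\omega(s),E')}$. Since $E'\le E_\omega(s-)$, we have $\omega\oplus_s\tilde\omega\in\Gamma_{(z,E_0)}$. Moreover,

$$J_j(\omega\oplus_s\tilde\omega)-J_j(\omega)=e^{-n_js}\big(J_j(\tilde\omega)-J_j(\omega(s+\cdot))\big).\tag{17}$$

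If $\tilde\omega\ne\omega(s+\cdot)$, the first nonzero term of this sequence is negative. That contradicts the minimality of $\omega$, and part 1 follows.

### 4.2 The exceptional times

For a dissipative solution $\omega$, define

$$\Sigma^\eta(\omega)=\{s:E_\omega(s)-\mathcal E(\omega(s))\ge\eta\},\qquad\Sigma(\omega)=\bigcup_{n\ge1}\Sigma^{1/n}(\omega).$$

This set should not be confused with the countable set of jumps of $E_\omega$. A priori, $\mathcal E(\omega(s))$ can lie below $E_\omega(s)$ at a continuity point of $E_\omega$.

**Proposition 4.** For every dissipative solution $\omega$, the set $\Sigma(\omega)$ is $d$-thin.

*Proof.* We use a covering argument of the type familiar from the singular times of Leray solutions [18]. Let $E_0\le R$, $0<h\le1$, $I_i=[ih,(i+1)h]$ and $c=(\eta/(2C_R))^{1/\alpha}$. Call the index $i$ *bad* if

$$E_\omega(ih)-E_\omega((i+1)h)\ge\eta/2\qquad\text{or}\qquad D_\omega(I_i)\ge ch^d .$$

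If $i$ is not bad and $s\in I_i$, monotonicity of $E_\omega$ and Theorem C give

$$E_\omega(s)<\frac1h\int_{I_i}\mathcal E(\omega(t))\,dt+\frac\eta2<\mathcal E(\omega(s))+\eta .$$

Thus the bad intervals cover $\Sigma^\eta(\omega)$.

Let $A_h$ be the union of the bad intervals of the second kind. The number $\mathcal N_\omega(h)$ of bad indices satisfies

$$h^d\mathcal N_\omega(h)\le\frac{2R}\eta h^d+\frac{D_\omega(A_h)}c\le\frac{2R}\eta+\frac Rc .\tag{18}$$

We also have $|A_h|\le c^{-1}Rh^{1-d}\to0$. The finite measure $D_\omega$ is absolutely continuous, so $D_\omega(A_h)\to0$. Hence $h^d\mathcal N_\omega(h)\to0$. ∎

**Proof of part 2.** Write $\omega_z=U(z,\mathcal E(z))$ and take $\Sigma_z=\Sigma(\omega_z)$. This set is $d$-thin and does not contain $0$. If $s\notin\Sigma_z$, part 1 applies with $E'=E_{\omega_z}(s)=\mathcal E(\omega_z(s))$. It gives $V_{t+s}z=V_tV_sz$ for every $t\ge0$.

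**Proof of part 3.** The maps $z\mapsto D_{\omega_z}(I)$ and

$$z\mapsto E_{\omega_z}(s)=\lim_{k\to\infty}k\int_s^{s+1/k}\mathcal E(\omega_z(t))\,dt$$

are Borel. By part 2, the required identity holds at $s$ unless $\mathfrak m\{z:s\in\Sigma_z\}>0$. Every such $s$ belongs to one of the sets

$$\mathcal T_n=\big\{s:\ \mathfrak m\{z:\mathcal E(z)\le n,\ s\in\Sigma^{1/n}(\omega_z)\}\ge1/n\big\}.$$

Define bad indices with $R=n$ and $\eta=1/n$. If $I_i$ meets $\mathcal T_n$, then $i$ is bad for a set of data in $\{\mathcal E\le n\}$ of measure at least $1/n$. So the number of such $i$ is at most

$$n\int_{\{\mathcal E\le n\}}\mathcal N_{\omega_z}(h)\,d\mathfrak m(z).$$

By (18) and dominated convergence, this is $o(h^{-d})$. Theorem A is proved. ∎

## 5. Proof of Theorem B

Whether two dissipative solutions may be concatenated depends on $E$ as well as on the state. To remove this dependence, we divide $X$ into energy layers. In each layer we minimize the dissipation spent before reaching a lower layer. The competitors are all weak solutions that stay below the top of the layer, and this class is closed under concatenation. The energy inequality is then recovered from the value of the minimization problem.

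Put $X_k=\{\mathcal E\le k\varepsilon\}$. These sets are closed in $Y$, their union is $X$, and $X_0=\emptyset$. Fix $k\ge1$. For $z\in X_k\setminus X_{k-1}$, let $\mathcal A(z)$ be the set of all weak solutions that start at $z$ and take values in $X_k$. With $\inf\emptyset=\infty$, define

$$\tau(\omega)=\inf\{t\ge0:\omega(t)\in X_{k-1}\},$$

$$J_1(\omega)=D_\omega(0,\tau(\omega)),\qquad J_j(\omega)=\int_0^{\tau(\omega)}e^{-n_jt}g_j(\omega(t))\,dt\quad(j\ge2).$$

Suppose $\omega_n\to\omega$ and $T<\tau(\omega)$. The compact set $\omega([0,T])$ is disjoint from the closed set $X_{k-1}$, so $\tau(\omega_n)\ge T$ for large $n$. Thus $\tau$ is lower semicontinuous. Since the integrands are nonnegative, every $J_j$ is lower semicontinuous on $\mathcal W_{k\varepsilon}$.

By Lemma 3 and the compactness theorem, there is a Borel map $z\mapsto\omega^z$ that selects a lexicographic minimizer of $\mathbf J$ in

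$$\Gamma_z=\{\omega\in\mathcal W_{k\varepsilon}:\omega(0)=z\}\subset\mathcal A(z).$$

Put $T(z)=\tau(\omega^z)\in(0,\infty]$. This is a Borel function of $z$.

**Step 1: a bound on the minimal cost.** Let $\omega$ be dissipative with data $(z,\mathcal E(z))$. It belongs to $\Gamma_z$. For $t<\tau(\omega)$,

$$D_\omega(0,t)\le\mathcal E(z)-\mathcal E(\omega(t))<\mathcal E(z)-(k-1)\varepsilon.$$

Hence

$$J_1(\omega^z)\le\mathcal E(z)-(k-1)\varepsilon\le\varepsilon.\tag{19}$$

**Step 2: $\omega^z$ minimizes $\mathbf J$ on all of $\mathcal A(z)$.** By (19), only competitors $\omega$ with $J_1(\omega)\le\varepsilon$ matter. If $\tau(\omega)=\infty$, such a competitor already belongs to $\Gamma_z$.

Otherwise $z'=\omega(\tau(\omega))$ lies in $X_{k-1}$. Replace $\omega$ after time $\tau(\omega)$ by a dissipative solution with data $(z',\mathcal E(z'))$. This does not change $\mathbf J$. The new path stays in $X_k$, and its total dissipation is at most $\varepsilon+(k-1)\varepsilon$. So it belongs to $\Gamma_z$.

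**Step 3: consistency within a layer.** Let $s<T(z)$ and $z'=\omega^z(s)\in X_k\setminus X_{k-1}$. Then $\omega^z(s+\cdot)\in\mathcal A(z')$. For every $\tilde\omega\in\mathcal A(z')$,

$$\omega^z\oplus_s\tilde\omega\in\mathcal A(z),\qquad\tau(\omega^z\oplus_s\tilde\omega)=s+\tau(\tilde\omega).$$

Hence (17) holds for the present costs, with $n_1=0$. By Step 2, $\omega^z(s+\cdot)$ minimizes $\mathbf J$ on $\mathcal A(z')$. It therefore has the same costs as $\omega^{z'}$.

By (16), for each $g\in\mathcal F$ the functions $\mathbf 1_{\{t<\tau(\omega)\}}g(\omega(t))$ agree a.e. for these two paths. Taking $g=1$ identifies their hitting times. The remaining $g$ identify the paths up to that time. By continuity,

$$T(z')=T(z)-s,\qquad\omega^{z'}(t)=\omega^z(s+t)\quad\text{for all finite }t\le T(z').\tag{20}$$

**Step 4: the semigroup.** We define $S$ on $X_k$ by induction on $k$, starting from the empty set $X_0$. For $z\in X_k\setminus X_{k-1}$, put

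$$S_tz=\begin{cases}\omega^z(t),&t<T(z),\\ S_{t-T(z)}z^*,&t\ge T(z),\end{cases}$$

where $z^*=\omega^z(T(z))\in X_{k-1}$ when $T(z)<\infty$.

By induction, $S$ is jointly Borel and leaves each $X_k$ invariant. Each orbit is a concatenation of at most $k$ weak solutions, so it is a weak solution.

If $s\ge T(z)$, the identity $S_{t+s}z=S_tS_sz$ is the induction hypothesis applied to $z^*$. If $s<T(z)$, then by (20) the orbit of $S_sz$ follows $\omega^z(s+\cdot)$ until time $T(z)-s$. If that time is finite, it then continues from the same point $z^*$. So the identity holds for all $s,t\ge0$.

**Step 5: the energy inequality.** On $X_k\setminus X_{k-1}$ define

$$H(z)=(k-1)\varepsilon+J_1(\omega^z).$$

This function is Borel, and (19) gives $\mathcal E-\varepsilon\le H\le\mathcal E$. Let $\omega$ be the orbit of $z$. For $t<T(z)$, (20) gives

$$H(S_tz)+D_\omega(0,t)=H(z).$$

If $T(z)<\infty$, then $H(z^*)\le\mathcal E(z^*)\le(k-1)\varepsilon$, so

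$$H(z^*)+D_\omega(0,T(z))\le H(z).$$

Induction on $k$ now proves (4) for $s=0$. The semigroup law gives it for every $s$.

**Step 6: the limit $\varepsilon\to0$.** For $\varepsilon\le1$, (4) shows that the orbit of $z$ lies in $\mathcal W_{\mathcal E(z)+1}$. Since $H(\omega(t))+D_\omega(0,t)$ is nonincreasing and $0\le\mathcal E-H\le\varepsilon$, the orbit satisfies (3) with right side $\mathcal E(z)\psi(0)+\varepsilon\|\psi'\|_{L^1}$. The compactness theorem gives the last assertion. ∎

## 6. An obstruction to taking $\varepsilon=0$

The selection in [1] uses existence, compactness, measurability, shift invariance and continuation. The following abstract system has all these properties. Yet it has no semigroup on its state space whose orbits are dissipative solutions.

Let $(\mathbf e_j)_{j\ge1}$ be the standard basis of $\ell^2$, and let $t_j=2^{-j}$. The state space is the closed subset of $\mathbb R\times\ell^2$ formed by the rays

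$$\Gamma_\infty(t)=(t,0),\qquad\Gamma_j(t)=\big(t,\,2^{-j}(t-t_j)\mathbf e_j\big),\qquad t\ge0.$$

The ray $\Gamma_j$ meets the others only at $z_j=\Gamma_\infty(t_j)$. Let $\mathcal E=1-2^{-j}$ on $\Gamma_j$ and $\mathcal E=1$ elsewhere. This function is lower semicontinuous.

A solution with initial energy $E_0$ is a continuous path whose first coordinate increases at unit speed, and along which $\mathcal E$ agrees a.e. with a nonincreasing function bounded by $E_0$. Thus a solution either follows one ray forever, or switches once from $\Gamma_\infty$ to some $\Gamma_j$ at $z_j$.

Solutions exist whenever $E_0\ge\mathcal E(z)$, and shift invariance and continuation are immediate. As $j\to\infty$, the rays $\Gamma_j$ converge locally uniformly to $\Gamma_\infty$ and their energies converge to $1$. So the solution sets are compact and have closed graph.

Suppose a semigroup of such solutions existed. The only solution starting at $\Gamma_j(0)$ is $\Gamma_j$. The semigroup law then forces the orbit of $z_j$ to follow $\Gamma_j$, for every $j$. But the orbit of the origin follows $\Gamma_\infty$ for a positive time, so it passes through some $z_j$ without switching. This is a contradiction.

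Removing $\varepsilon$ from Theorem B would therefore require further information about the Navier–Stokes system itself.

## Appendix. Compactness does not use the energy inequality

We recall the argument of [9, 10]. Let $\omega_n\in\mathcal W_R$ with $\omega_n(0)$ convergent in $Y$, and work on $(0,T)\times\Omega$ along a subsequence. Bars denote weak $L^1$ limits. Let $T_k$ be the usual smooth, bounded, concave, nondecreasing truncations, with $T_k(\xi)=\xi$ for $\xi\le k$.

The following three results [9, Chs. 4–6; 12] assume only the equations and the bounds on $\varrho_n$ in $L^\infty L^\gamma$, on $\varrho_n|u_n|^2$ in $L^\infty L^1$, and on $u_n$ in $L^2W_0^{1,2}$.

**(a) Weak convergence.** The densities are bounded in $L^{\gamma+\vartheta}((0,T)\times\Omega)$ for some $\vartheta>0$. Moreover, $(\varrho_n,m_n)\to(\varrho,\varrho u)$ in $C_{\rm weak}([0,T];L^\gamma\times L^{q'})$, and $\varrho_nu_n\otimes u_n\rightharpoonup\varrho u\otimes u$ in $L^1$.

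**(b) Effective viscous flux.** With $\mu_*=2\mu(1-1/N)+\lambda$,

$$\overline{pT_k}-\overline p\,\overline{T_k}=\mu_*\big(\overline{T_k\operatorname{div}u}-\overline{T_k}\operatorname{div}u\big).$$

**(c) Renormalization of the limit.** If $O_k=\limsup_n\|T_k(\varrho_n)-T_k(\varrho)\|_{L^{\gamma+1}((0,T)\times\Omega)}$ is bounded in $k$, then $(\varrho,u)$ satisfies (2) and $\varrho\in C([0,T];L^1)$.

By (1), there are $c>0$ and a nonnegative $\pi\in C_c^2[0,\infty)$ such that $p(\xi)+\pi(\xi)-c\xi^\gamma$ is nondecreasing. We also have $\overline{\varrho^\gamma}\ge\varrho^\gamma$, $\overline{T_k}\le T_k(\varrho)$, and

$$(\xi_1^\gamma-\xi_2^\gamma)(T_k(\xi_1)-T_k(\xi_2))\ge|T_k(\xi_1)-T_k(\xi_2)|^{\gamma+1}.$$

With these facts, integrating (b) gives $cO_k^{\gamma+1}\le C(1+O_k)$. So (c) applies. By interpolation, $T_k(\varrho)-\overline{T_k}\to0$ in $L^2$ as $k\to\infty$.

Use (2) with $L_k(\varrho)=\varrho\int_1^\varrho T_k(\xi)\xi^{-2}d\xi$, both for $\varrho_n$ and for $\varrho$. Subtract, let $n\to\infty$, apply (b) and the monotonicity of $p+\pi$, and let $k\to\infty$. The initial densities converge strongly, so $\Delta=\overline{\varrho\log\varrho}-\varrho\log\varrho\ge0$ satisfies

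$$\int_\Omega\Delta(t)\le\frac1{\mu_*}\int_0^t\!\int_\Omega\big(\overline{\varrho\pi}-\varrho\,\overline\pi\big)\le C\int_0^t\!\int_\Omega\Delta .$$

The last inequality holds because $M\xi\log\xi-\xi\pi(\xi)$ and $M\xi\log\xi+\pi(\xi)$ are convex for large $M$, and $\pi(\varrho)-\overline\pi\le0$ where $\varrho\notin\operatorname{supp}\pi$. Gronwall's lemma gives $\Delta=0$.

By (2), the functions $t\mapsto\int L_k(\varrho_n(t))$ are equicontinuous for each $k$. They approximate $\int\varrho_n\log\varrho_n$ uniformly in $n$ and $t$. Hence $\int\varrho_n\log\varrho_n\to\int\varrho\log\varrho$ uniformly on $[0,T]$. Strict convexity and (a) then give $\varrho_n\to\varrho$ in $C([0,T];L^1)$.

Finally, (a) yields convergence of $p(\varrho_n)$ and $P(\varrho_n)$ in $L^1$. The limit therefore solves the momentum equation, and the energies converge weakly. The bounds defining $\mathcal W_R$ persist by lower semicontinuity, and a diagonal argument in $T$ completes the proof. Inequality (3) was not used.
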